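\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[paper=a4paper,margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}_g}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\CD}{\mathrm{CD}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{An area obstruction to Lipschitz transport onto the\\ weighted hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dudarov and Mikulincer proved that there is a weighted Riemannian manifold $(\RR^2,g,\mu)$ which satisfies $\CD(1/2,\infty)$ and is not a Lipschitz image of a planar Gaussian. We give a short and elementary proof of their theorem. The example is the hyperbolic plane with density proportional to $e^{-r^2}$, and the argument compares the area of a hyperbolic disc with the number of unit cubes in a Euclidean box. It applies to Gaussian sources of every finite dimension.

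We also show that the $k$-th eigenvalue of this space is $(1+o(1))(\log k)^2$, so the same example answers both the transport and the spectral question of E.~Milman in the negative.
\end{abstract}

\section{Introduction and main results}

For $\kappa>0$, write $\gamma_\kappa^d$ for the centered Gaussian measure on $\RR^d$ with covariance $\kappa^{-1}\mathrm I_d$. Caffarelli's contraction theorem \cite{caffarelli} says that a probability measure $e^{-F}dx$ with $\nabla^2F\succeq\kappa\mathrm I_d$ is the image of $\gamma^d_\kappa$ under a $1$-Lipschitz map. Many inequalities for the Gaussian pass to such measures through this map.

The hypothesis has a standard Riemannian form. A complete manifold with metric $g$ and measure $\mu=e^{-F}d\Vol$ satisfies the \emph{curvature-dimension condition} $\CD(\kappa,\infty)$ if
$$
\Ric_{g,\mu}:=\Ric_g+\nabla_g^2F\succeq\kappa g .
$$
E.~Milman \cite[Conjecture 2*]{milman} tentatively conjectured that every weighted manifold $(\RR^d,g,\mu)$ of unit mass satisfying this condition is a $1$-Lipschitz image of $\gamma_\kappa^d$. Aryan \cite{aryan} disproved this for $d\ge4$. Dudarov and Mikulincer \cite[Theorem 1]{dm} then found a $\CD(\frac12,\infty)$ space $(\RR^2,g,\mu)$ which is not the image of $\gamma^2_{1/2}$ under a Lipschitz map, however large the constant. Their metric is defined implicitly through a moment measure, and their proof requires an asymptotic analysis of the associated Monge--Amp\`ere equation.

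The purpose of this note is to show that a textbook example has the same property, for a reason that can be checked in a few lines. In polar coordinates $(r,\theta)$ on $\RR^2$, let
\begin{equation}\label{eq:example}
g=dr^2+\sinh^2(r)\,d\theta^2,\qquad \mu=\frac1Z e^{-r^2}d\Vol,\qquad Z=2\pi\int_0^\infty e^{-r^2}\sinh(r)\,dr<\infty .
\end{equation}
Thus $(\RR^2,g)$ is the hyperbolic plane and $\mu$ is a probability measure.

\begin{theorem}\label{thm:transport}
The space $(\RR^2,g,\mu)$ in \eqref{eq:example} satisfies $\CD(1,\infty)$, and hence $\CD(\frac12,\infty)$. If $n\ge1$ and $\gamma$ is any Gaussian measure on $\RR^n$, then no Lipschitz map $T:(\RR^n,\|\cdot\|)\to(\RR^2,g)$ pushes $\gamma$ forward to $\mu$.
\end{theorem}

The case $n=2$, $\gamma=\gamma^2_{1/2}$ gives the theorem of Dudarov and Mikulincer. Replacing $g$ by $\kappa^{-1}g$ gives an example satisfying $\CD(\kappa,\infty)$, for any $\kappa>0$.

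Milman's conjecture has a spectral companion. Let $0=\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\Delta_{g,\mu}=-\Delta_g+\langle\nabla_gF,\nabla_g\,\cdot\,\rangle_g$. Then \cite[Conjecture 1*]{milman} proposes that $\CD(\kappa,\infty)$ implies $\lambda_k(\RR^d,g,\mu)\ge\lambda_k(\RR^d,\|\cdot\|,\gamma^d_\kappa)$ for all $k$. In the plane the Gaussian eigenvalues are of order $\sqrt k$, while those of the surface in \cite{dm} are of order $\sqrt k/(\log k)^{1/4}$, see \cite[Theorem 2]{dm}. For the space \eqref{eq:example} the gap is much wider.

\begin{theorem}\label{thm:spectrum}
For the space in \eqref{eq:example}, the spectrum of $-\Delta_{g,\mu}$ is discrete and
$$
\lambda_k(\RR^2,g,\mu)=(1+o(1))(\log k)^2 .
$$
In particular, $\lambda_k(\RR^2,g,\mu)/\lambda_k(\RR^2,\|\cdot\|,\gamma^2_{1/2})\to0$ as $k\to\infty$.
\end{theorem}

Theorem \ref{thm:transport} is proved in Section \ref{sec:transport}. Section \ref{sec:spectrum} is needed only for Theorem \ref{thm:spectrum}.

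\subsection{Ideas of the proof}

The condition $\CD(1,\infty)$ lets the convexity of the weight pay for negative curvature. It therefore allows a Gaussian weight to sit on a space whose area grows exponentially.

Now a Gaussian on $\RR^n$ has all but about $e^{-m^2}$ of its mass in a box with side of order $m$. A Lipschitz image of this box has area $O(m^n)$. On the hyperbolic disc of radius $m$ the density of $\mu$ is at least of order $e^{-m^2}$, so the mass from outside the box can fill only a bounded area of that disc. But the disc has area of order $e^m$.

The same count explains Theorem \ref{thm:spectrum}. The weighted Laplacian is equivalent to a Schr\"odinger operator with potential close to $r^2$. Its states of energy at most $\lambda$ occupy a disc of radius about $\sqrt\lambda$, which has room for about $e^{\sqrt\lambda}$ of them.

\subsection{Related work}

The closest work is \cite{dm}, which to our knowledge contains the only earlier proof that a $\CD(\kappa,\infty)$ plane can fail to be a Lipschitz image of the Gaussian. The idea of playing the area distortion of $T$ against the Gaussian tail comes from there. In \cite[Lemma 7]{dm} it takes the form of a pointwise Jacobian bound, obtained from Rademacher's theorem and the area formula. The resulting tail estimate is then violated by a factor of only $\sqrt{\log t}$, which is why precise asymptotics for the moment measure of \cite{moment} are needed. The curvature bound in \cite{dm} relies on a theorem of Kolesnikov \cite{kolesnikov}. In our example the discrepancy is exponential, so a crude covering bound is enough. None of these tools is used, and $T$ is never differentiated. We do not reprove the statements of \cite{dm} that concern their particular surface, such as its eigenvalue asymptotics.

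The space \eqref{eq:example} is not new. Hyperbolic space weighted by the squared distance is a familiar example of positive Bakry--\'Emery curvature, see Wei and Wylie \cite{weiwylie}. Eigenvalue asymptotics for Schr\"odinger operators on the hyperbolic plane were studied by Inahama and Shirai \cite{inahama}. Our proof of Theorem \ref{thm:spectrum} is a form of the classical Dirichlet--Neumann bracketing, preceded by the passage to a Schr\"odinger operator that is also used in \cite{milman,dm}.

Like the surface in \cite{dm}, ours does not have nonnegative curvature. It therefore says nothing about the refined conjectures in \cite[Section 6]{milman}, which assume $\Ric_g\succeq0$ and $\nabla_g^2F\succeq\kappa g$ separately. Aryan \cite{aryan} disproved those for $d\ge5$. In contrast, the spherical version of the contraction conjecture is true in dimension two, by work of Aryan, Han and Zhu \cite{ahz}.

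\section{Preliminaries}

\paragraph{The hyperbolic plane:}
The metric $g$ in \eqref{eq:example} is the metric of curvature $-1$, written in normal coordinates around a point. We use the following standard facts, see for example \cite{petersen}. The metric is smooth and complete on $\RR^2$, the distance from the origin is $r=\|x\|$, and
\begin{equation}\label{eq:hyperbolic}
\Ric_g=-g,\qquad \nabla_g^2r=\coth(r)\,(g-dr^2)\quad\text{for }r>0 .
\end{equation}
Let $B(x,\rho)$ be the open $g$-ball with center $x$ and radius $\rho$, and let $B_\rho=B(0,\rho)$. The isometries of $g$ act transitively, so every ball of radius $\rho$ has area
\begin{equation}\label{eq:area}
A(\rho)=2\pi\int_0^\rho\sinh(r)\,dr=2\pi(\cosh\rho-1).
\end{equation}

\paragraph{Gaussian tails:}
Under $\gamma_2^n=\pi^{-n/2}e^{-\|x\|^2}dx$, each coordinate exceeds $m$ in absolute value with probability at most $2e^{-m^2}$. Hence
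\begin{equation}\label{eq:tail}
\gamma_2^n\big(\RR^n\setminus[-m,m]^n\big)\le2ne^{-m^2}.
\end{equation}

\section{The obstruction to Lipschitz transport}\label{sec:transport}

\subsection{The curvature of the weighted plane}

\begin{lem}\label{lem:cd}
The space $(\RR^2,g,\mu)$ satisfies $\CD(1,\infty)$.
\end{lem}

\begin{proof}
The function $r^2=\|x\|^2$ is smooth. By \eqref{eq:hyperbolic} and the inequality $r\coth r\ge1$,
\begin{equation}\label{eq:hessian}
\nabla_g^2(r^2)=2\,dr^2+2r\coth(r)\,(g-dr^2)\succeq2g
\end{equation}
for $r>0$. The bound extends to the origin by continuity. Thus $\Ric_{g,\mu}\succeq-g+2g=g$.
\end{proof}

\subsection{The area of a Lipschitz image}

\begin{lem}\label{lem:image}
Let $L>0$ and let $T:(\RR^n,\|\cdot\|)\to(\RR^2,g)$ be $L$-Lipschitz. For every integer $m\ge1$, the compact set $K_m=T([-m,m]^n)$ satisfies
$$
\Vol(K_m)\le(2m)^nA(L\sqrt n).
$$
\end{lem}

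\begin{proof}
The box $[-m,m]^n$ is a union of $(2m)^n$ unit cubes, and $T$ maps each of them into a ball of radius $L\sqrt n$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:transport}]
The curvature condition is Lemma \ref{lem:cd}. Every Gaussian measure on $\RR^n$ is an affine image of $\gamma_2^n$, so we may assume $\gamma=\gamma_2^n$. Suppose that $T$ is $L$-Lipschitz and $T_\#\gamma=\mu$.

A point that is mapped outside $K_m$ lies outside $[-m,m]^n$, so \eqref{eq:tail} gives $\mu(\RR^2\setminus K_m)\le2ne^{-m^2}$. On $B_m$ the density of $\mu$ with respect to $\Vol$ is at least $Z^{-1}e^{-m^2}$. Therefore
$$
\Vol(B_m\setminus K_m)\le Ze^{m^2}\mu(\RR^2\setminus K_m)\le2nZ .
$$
Adding the bound of Lemma \ref{lem:image}, we obtain
$$
2\pi(\cosh m-1)=\Vol(B_m)\le(2m)^nA(L\sqrt n)+2nZ
$$
for every integer $m\ge1$. The left side grows exponentially in $m$ and the right side is a polynomial, which is a contradiction.
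\end{proof}

\begin{remark}
Besides continuity, we used only that the images of unit cubes have uniformly bounded diameter. So the proof excludes all uniformly continuous transport maps, including H\"older ones.
\end{remark}

\begin{remark}
Theorem \ref{thm:transport} gives examples in every dimension $d\ge2$. The product of $(\RR^2,g,\mu)$ with $(\RR^{d-2},\|\cdot\|,\gamma_1^{d-2})$ satisfies $\CD(1,\infty)$. A Lipschitz transport from a Gaussian onto this product, followed by the projection to the first factor, would contradict the theorem.
\end{remark}

\begin{remark}
The metric in \cite{dm} is a Hessian metric. It is well known that the hyperbolic metric is one too, on a half-plane. Indeed, for $y>0$ the Euclidean Hessian of $\frac{x^2}{8y}-\frac14\log y$ equals $d\tau^2+e^{2\tau}dv^2$, where $\tau=\frac12\log y$ and $v=\frac{x}{2y}$. We do not claim that $\mu$ arises from the moment-measure construction.
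\end{remark}

\section{Counting the eigenvalues}\label{sec:spectrum}

In this section $\lambda_k=\lambda_k(\RR^2,g,\mu)$, gradients and their norms are taken with respect to $g$, and integrals with no indicated measure are with respect to $\Vol$.

Since $g$ is complete, $-\Delta_{g,\mu}$ is essentially self-adjoint on $C_c^\infty(\RR^2)$ \cite[Section 3.2]{bgl}. We may therefore define $\lambda_k$ by the min--max formula for the quotient $\int|\nabla f|^2d\mu\big/\int f^2d\mu$ over $C_c^\infty(\RR^2)$. If these numbers tend to infinity, then the spectrum is discrete and they are its eigenvalues, repeated by multiplicity \cite[Section 4.5]{davies}.

Substitute $f=e^{r^2/2}u$. Then $Z\int f^2d\mu=\int u^2$, and an integration by parts gives
$$
Z\int|\nabla f|^2d\mu=\int\big|\nabla u+u\nabla(r^2/2)\big|^2=\int\big(|\nabla u|^2+\mathcal Vu^2\big)=:Q(u),
$$
where $\mathcal V=r^2-\Delta_g(r^2/2)=r^2-1-r\coth r$, by taking the trace in \eqref{eq:hessian}. Thus
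\begin{equation}\label{eq:minmax}
\lambda_k=\inf_{\substack{E\subset C_c^\infty(\RR^2)\\ \dim E=k}}\ \sup_{0\ne u\in E}\frac{Q(u)}{\int u^2}.
\end{equation}
Since $0\le r\coth r\le r+1$, the potential satisfies
\begin{equation}\label{eq:potential}
(r-1)^2-3\le\mathcal V\le r^2 .
\end{equation}
We also record two consequences of \eqref{eq:area}: $e^\rho\le A(\rho)\le\pi e^\rho$ for $\rho\ge1$, and $\pi\rho^2\le A(\rho)\le2\pi\rho^2$ for $\rho\le2$.

\begin{lem}\label{lem:count}
There is a constant $C\ge1$ such that the following hold for all $\rho\ge1$ and $k\ge1$.
\begin{enumerate}
\item If $k\le e^\rho/C$, then $\lambda_k\le(\rho+1)^2+C$.
\item If $k>C\rho^2e^\rho$, then $\lambda_k\ge\rho^2-3$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first claim, take a maximal subset of $B_\rho$ whose points are at mutual distance at least $2$. The balls of radius $2$ around these points cover $B_\rho$, so there are at least $e^\rho/A(2)$ points. The unit balls around them are disjoint and lie in $B_{\rho+1}$. Fix a nonzero $\phi\in C_c^\infty(B_1)$, let $C_0=\int|\nabla\phi|^2/\int\phi^2$, and use isometries to place a copy of $\phi$ in each unit ball. By \eqref{eq:potential}, every $u$ in the span of these copies satisfies $Q(u)\le(C_0+(\rho+1)^2)\int u^2$. The claim follows from \eqref{eq:minmax}.

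For the second claim we use the Poincar\'e inequality on small balls. There is a constant $C_1\ge1$ such that, for every ball $B$ of radius $\eps\le1$ and every smooth $u$ on $\RR^2$,
\begin{equation}\label{eq:poincare}
\int_Bu=0\quad\Longrightarrow\quad\int_Bu^2\le C_1\eps^2\int_B|\nabla u|^2 .
\end{equation}
To see this, move the center of $B$ to the origin. Then $B$ is a Euclidean disc of radius $\eps$ on which $\mathrm I_2\preceq g\preceq\sinh^2(1)\,\mathrm I_2$. Since $\int_Bu^2=\min_{c\in\RR}\int_B(u-c)^2$, the bound follows from the Euclidean Poincar\'e inequality.

Set $\eps=(18C_1\rho^2)^{-1/2}$, and take a maximal set $x_1,\dots,x_M\in B_{\rho+1}$ with mutual distances at least $\eps$. The balls $B(x_i,\eps)$ cover $B_{\rho+1}$. The balls $B(x_i,\eps/2)$ are disjoint and lie in $B_{\rho+2}$, so
$$
M\le\frac{A(\rho+2)}{A(\eps/2)}\le72e^2C_1\,\rho^2e^\rho .
$$
By the same disjointness, no point belongs to more than $A(3\eps/2)/A(\eps/2)\le18$ of the balls $B(x_i,\eps)$.

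If $k>M$, every $k$-dimensional space $E$ contains some $u\neq0$ whose integral over each $B(x_i,\eps)$ vanishes. Summing \eqref{eq:poincare} over these balls gives
$$
\rho^2\int_{B_{\rho+1}}u^2\le18C_1\eps^2\rho^2\int|\nabla u|^2=\int|\nabla u|^2 .
$$
On the other hand, \eqref{eq:potential} gives
$$
\rho^2\int_{\RR^2\setminus B_{\rho+1}}u^2\le\int(\mathcal V+3)u^2 .
$$
Adding the two bounds yields $Q(u)\ge(\rho^2-3)\int u^2$, and \eqref{eq:minmax} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
Let $k$ be large. Apply the first part of Lemma \ref{lem:count} with $\rho=\log(Ck)$. Apply the second part with $\rho=\log k-3\log\log k$, for which $C\rho^2e^\rho\le Ck/\log k<k$. We obtain
$$
(\log k-3\log\log k)^2-3\le\lambda_k\le(\log(Ck)+1)^2+C .
$$
Hence the spectrum is discrete and $\lambda_k=(1+o(1))(\log k)^2$.

The eigenfunctions for $\gamma^2_{1/2}$ are Hermite polynomials, and those of degree $j\ge0$ give the eigenvalue $j/2$ with multiplicity $j+1$. So $\lambda_k(\RR^2,\|\cdot\|,\gamma^2_{1/2})=(1+o(1))\sqrt{k/2}$, and the ratio tends to zero.
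\end{proof}

\end{document}
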